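# Optimal Entropy Cost of Meeting a Work Deadline in Stochastic Thermal Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entropy a stationary Markov machine must produce to reach a work threshold reliably before a deadline. Let $e^{-a}$ be the probability of missing the deadline and $e^{-b}$ the probability of the time-reversed task. The binary relative entropy bound of Cao, Xiao, and Wang stays below $b$ however reliable the machine is. We prove two explicit inequalities that hold at every threshold and deadline and require no knowledge of the network. Their leading forms are $(\sqrt a+\sqrt{a+b})^2$ for a rare reverse task and $4(1-e^{-b})a$ at fixed $b$. Matching constructions show that both forms are asymptotically optimal, and that no inequality valid for arbitrary events can reach them. For a three-level engine at long times, the resulting efficiency bound resolves about 82% of the lost work, whereas the fraction resolved by the binary relative entropy vanishes.

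*Introduction.—* Entropy production sets the distance between a thermal machine and its Carnot limit [1], but it can rarely be measured directly. It is therefore bounded from partial data, either by comparing forward and reversed records [2,3] or through current fluctuations [4–7].

Cao, Xiao, and Wang recently proposed using only the outcome of a task [8]. A run succeeds if its work count reaches $N$ before time $t$. With $q_F$ the probability of success and $q_B$ that of the time-reversed event, they obtained

$$
\sigma\equiv\frac{\langle\Sigma_t\rangle}{k_B}\ \ge\ D_{\rm bin}(q_F\Vert q_B)=q_F\ln\frac{q_F}{q_B}+(1-q_F)\ln\frac{1-q_F}{1-q_B}. \tag{1}
$$

Write $a=-\ln(1-q_F)$ and $b=-\ln q_B$. For $q_F\ge q_B$, the right-hand side of Eq. (1) is at most $b$. At fixed $N$ it saturates in time, and the associated efficiency bound returns to the Carnot value. Exchanging the arguments of $D_{\rm bin}$ is allowed in a steady state and gives about $(1-q_B)a$ for large $a$. Neither version uses the fact that the event is a threshold crossing.

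First-passage theory does use this fact. Gingrich and Horowitz bounded the rate function of the passage time by that of a drift-diffusion process [9]. Neri and Raghu bounded dissipation by the probability of crossing a threshold against the flow [10,11]. These results concern a fixed machine at diverging thresholds, with machine-dependent errors, so they do not certify a bound from data at finite $N$ and $t$. Related inequalities bound the rates of hitting processes [12], or bound current tails from above given a spectral gap [13].

Here we derive finite-time inequalities that hold uniformly over machines. For a reliable machine their leading forms are

$$
\sigma\gtrsim\big(\sqrt a+\sqrt{a+b}\big)^2\qquad(b\gg\ln 2N), \tag{2}
$$

$$
\sigma\gtrsim4(1-q_B)\,a\qquad(q_B\ \text{fixed}). \tag{3}
$$

The exact statements are Eqs. (6) and (8). For a fixed machine with $N$ and $t$ diverging in proportion, the form (2) is anticipated by combining Refs. [9–11]. What is new is its proof at finite $N$ and $t$ with explicit universal corrections, the law (3), and the optimality of both. The long-time theory would suggest $\sigma\gtrsim4a$ in place of Eq. (3), and we show that this is false as a machine-independent statement.

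*Markov thermal machine.—* We consider a Markov jump process on finitely many states, started in a stationary distribution $\pi>0$. Each transition has a reverse, the states are even under time reversal, and the rates obey local detailed balance. Each transition adds an integer to a count $n(s)$, and its reverse subtracts the same integer. The network may contain hidden states and any number of cycles. The three-level machine [14] studied in Ref. [8] is the simplest example.

*Forward and reverse task events.—* Let $m(t)=\max_{s\le t}n(s)$, and let $P$ and $\tilde P$ be the laws of the trajectories and of their time reverses. For an integer $N\ge1$, the task probabilities of Ref. [8] are

$$
q_F=P[m(t)\ge N],\qquad q_B=\tilde P[m(t)\ge N]=P[m(t)-n(t)\ge N]. \tag{4}
$$

We exclude the trivial case $q_F=q_B=0$.

*Slowing down and entropy bounds.—* Our main tool converts failure on a short interval into failure on a long one. Take $0<\theta\le1$ and a trial ensemble $P_*$ of trajectories on $[0,\theta t]$ that stay below the threshold. The admissible ensembles are defined in Sec. II of the Supplemental Material. Let $c_F=D(P_*\Vert P)$ and $c_B=D(P_*\Vert\tilde P)$, and let $h$ be the Shannon entropy of the final count under $P_*$. Then

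$$
4\theta a\le(1+\theta)^2c_F+(1-\theta)^2(c_B+h)+2(1-\theta^2)\sqrt{c_Fc_B+h\min(c_F,c_B)}. \tag{5}
$$

The proof stretches the density and net currents of $P_*$ to fill $[0,t]$ and bounds the cost of doing so. It builds on the cosh form of the jump action [15,16], the quadratic estimate of Ref. [5], and the use of time rescaling in uncertainty relations [17].

Equation (5) leads to an alternative. If the machine usually succeeds by time $\theta t$, it must pay for the rarity of the reverse task within that time, so $\theta\sigma\gtrsim b$. If it does not, its unfinished trajectories can be slowed down, so $a\lesssim(1-\theta)^2\sigma/4$. The exact version is the following.

**Bound I.** *For all $0<\alpha<1$ and $0<\theta\le1$,*

$$
e^{-\alpha(1-\alpha)\theta\sigma}\le e^{-\alpha b}+e^{-(1-\alpha)b}+(2N-1)^\alpha e^{-\gamma a},\qquad
\gamma=\frac{4\theta\alpha(1-\alpha)}{(1-\theta)^2+4\alpha\theta}. \tag{6}
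$$

*In particular, with $b_N=b+\ln(2N-1)$, every $\alpha\le\frac12$ such that $(1-\alpha)a\ge\alpha b_N$ gives*

$$
\sigma\ge\frac{b-\alpha^{-1}\ln3}{b_N}\left(\sqrt{a-\frac{\alpha\,b_N}{1-\alpha}}+\sqrt{a+b_N}\right)^2. \tag{7}
$$

Bound I uses only $N$, $q_F$, and $q_B$. When the reverse task is not rare, it is better to slow down the reversed trajectories. This requires the mean running maximum, which enters only through a logarithm.

**Bound II.** *Let $p=1-q_B$, $h_0=1+\ln(N+\langle m(t)\rangle/p)$, and $H_2(p)=-p\ln p-(1-p)\ln(1-p)$. For all $0<\theta\le1$,*

$$
\theta\sigma\ge p\left[\frac{2\sqrt{\theta(a+h_0)}-(1-\theta)\sqrt{\ln(1/p)}}{1+\theta}\right]_+^2-p\,h_0-H_2(p), \tag{8}
$$

*where $[x]_+=\max(x,0)$. In particular, for $a\ge1$,*

$$
\sigma\ge4(1-q_B)\,a-10\,a^{2/3}-(h_0+1)\,a^{1/3}. \tag{9}
$$

Both bounds remain valid if $a$ and $b$ are replaced by lower estimates and $\langle m(t)\rangle$ by an upper estimate. Let $\mathcal B_{\rm I}$ and $\mathcal B_{\rm II}$ be the suprema of the lower bounds on $\sigma$ given by Eqs. (6) and (8). Then

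$$
\sigma\ge\mathcal B\equiv\max\{D_{\rm bin}(q_F\Vert q_B),\ \mathcal B_{\rm I},\ \mathcal B_{\rm II}\}. \tag{10}
$$

*Inequality for heat engines.—* Let $Q_H$ and $Q_C$ be the heats absorbed from reservoirs at $T_H>T_C$, and let $\eta_C=1-T_C/T_H$. In a steady state, the energy and entropy balances give $\langle W_{\rm out}\rangle=\eta_C\langle Q_H\rangle-k_BT_C\sigma$. For $\langle Q_H\rangle>0$, the efficiency therefore satisfies

$$
\eta\le\eta_C-\frac{k_BT_C}{\langle Q_H\rangle}\,\mathcal B. \tag{11}
$$

At fixed $q_B$, each further factor of $e$ in reliability asymptotically costs at least $4(1-q_B)k_BT_C$ of work.

*Inequality for refrigerators.—* The same balances give $\langle W_{\rm in}\rangle=\langle Q_C\rangle/\mathrm{COP}_C+k_BT_H\sigma$, where $\mathrm{COP}_C=T_C/(T_H-T_C)$. Counting input work quanta as positive, we find for $\langle Q_C\rangle>0$

$$
\frac1{\rm COP}\ge\frac1{\mathrm{COP}_C}+\frac{k_BT_H}{\langle Q_C\rangle}\,\mathcal B. \tag{12}
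$$

*Results.—* We first show that the leading terms cannot be improved. Let $\sigma_*$ be the infimum of $\sigma$ over all Markov networks and counts with $1-q_F\le e^{-a}$ and $q_B\le e^{-b}$ at threshold $N$.

**Optimality.**

*(i) If $N\ge2$, $a\to\infty$, and $b/\ln N\to\infty$, then*

$$
1-o(1)\le\frac{\sigma_*}{(\sqrt a+\sqrt{a+b})^2}\le\frac N{N-1}. \tag{13}
$$

*The ratio thus tends to one when also $N\to\infty$.*

*(ii) Fix $N\ge1$ and $b>0$. Restrict the infimum to machines with $\langle m(t)\rangle\le\mu(a)$, where $\mu(a)\ge a$ and $\ln\mu(a)=o(a)$. Then, as $a\to\infty$,*

$$
\sigma_*=(1+o(1))\,4(1-e^{-b})\,a. \tag{14}
$$

*(iii) If the task may instead be an arbitrary trajectory event, the infimum is at most $(\sqrt a+\sqrt b)^2$. At fixed $b$ it is at most $(1+o(1))(1-e^{-b})a$.*

Statement (iii) caps every bound that treats the task as a generic event, including all refinements of Eq. (1) by other divergences. Our inequalities exceed this cap. For $a=b\to\infty$ at fixed $N$, Eq. (1) gives $b$ and a generic bound gives at most $4b$, whereas Eq. (7) gives $(3+2\sqrt2)b\approx5.83\,b$. At fixed $b$, Bound II exceeds the cap by a factor of four, and it exceeds Eq. (1) by an unbounded factor.

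The gain also appears at finite values. Suppose $N=2$, $1-q_F=10^{-6}$, $q_B=0.17$, and $\langle m(t)\rangle\le60$. Equation (1) gives $\sigma\ge1.77$, and the exchanged divergence gives $\sigma\ge11.0$. Equation (8) with $\theta=0.4$ gives $\sigma\ge17.2$.

We next consider the three-level engine with the parameters of Ref. [8], for which $\eta=0.25$ and $\eta_C=0.5$. Section V shows that

$$
\liminf_{t\to\infty}\frac{\mathcal B}{\sigma}\ge(1-q_B^\infty)\,\frac{4I}{J_{\rm cyc}\mathcal A},\qquad
q_B^\infty\approx1.249\,e^{-N},\qquad\frac{4I}{J_{\rm cyc}\mathcal A}\approx0.984. \tag{15}
$$

Here $J_{\rm cyc}$ is the cycle current, $\mathcal A$ is the affinity, and $I$ is a lower bound on the decay rate of the failure probability. The long-time values follow by evaluating these formulas.

| Bound | Resolved fraction of lost work | Efficiency bound |
|---|---|---|
| Eq. (1), any fixed $N$ | 0 | 0.50 |
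| Eq. (10), $N=2$ | 0.82 | 0.30 |
| Eq. (10), $N=5$ | 0.98 | 0.26 |

*Experimental outlook.—* All inputs come from the work-count record already needed for Eq. (1), and one-sided confidence limits can be inserted directly. With $R$ runs, $a$ and $b$ can each be certified only up to about $\ln R$. Equation (1) then certifies at most about $\ln R$, while Bound I can approach $5.83\ln R$ for large $R$.

*Conclusion.—* Reliably crossing a work threshold costs more entropy than the distinguishability of the task from its reverse would indicate. We have bounded this cost at all finite thresholds and deadlines, and found its exact leading form for a rare and for a fixed reverse probability. The resulting engine and refrigerator bounds remain informative at long times.

Unlike Eq. (1), the new inequalities require stationary Markov dynamics and an integer count. Their correction terms matter when $\sigma$ is of order one, and we claim no gain in that range. Whether the logarithmic dependence on $N$ and $\langle m(t)\rangle$ can be removed remains open.

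**References**

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).
[2] R. Kawai, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev. Lett. **98**, 080602 (2007).
[3] É. Roldán and J. M. R. Parrondo, Phys. Rev. Lett. **105**, 150607 (2010).
[4] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).
[5] T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).
[6] P. Pietzonka, F. Ritort, and U. Seifert, Phys. Rev. E **96**, 012101 (2017).
[7] J. M. Horowitz and T. R. Gingrich, Phys. Rev. E **96**, 020103(R) (2017).
[8] K. Cao, B. Xiao, and J. Wang, arXiv:2611.28874.
[9] T. R. Gingrich and J. M. Horowitz, Phys. Rev. Lett. **119**, 170601 (2017).
[10] I. Neri, SciPost Phys. **12**, 139 (2022).
[11] A. Raghu and I. Neri, arXiv:2406.08926 and arXiv:2507.03752.
[12] G. Falasco and M. Esposito, Phys. Rev. Lett. **125**, 120604 (2020).
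[13] R. Bebon and A. Godec, arXiv:2609.04162.
[14] H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. **2**, 262 (1959).
[15] C. Maes and K. Netočný, EPL **82**, 30003 (2008).
[16] M. Kaiser, R. L. Jack, and J. Zimmer, J. Stat. Phys. **170**, 1019 (2018).
[17] K. Liu, Z. Gong, and M. Ueda, Phys. Rev. Lett. **125**, 140602 (2020).

---

# Supplemental Material

We fix the conventions, prove the slowing-down inequality, derive Bounds I and II, establish their optimality, and evaluate the three-level example. Throughout, $k_B=1$ and $s=\theta t$.

## I. Model and time reversal

A transition $e:x\to y$ has rate $k_e>0$, reverse $\bar e$, and integer increment $g_e=-g_{\bar e}$. The escape rate from $x$ is $r_x$. Irreducibility is not needed.

The reversed law $\tilde P$ is the stationary Markov process with rates $\tilde k_e=\pi_yk_{\bar e}/\pi_x$. Two properties will be used:

$$
\sum_{e\ \text{from}\ x}\tilde k_e=r_x,\qquad\tilde k_e\tilde k_{\bar e}=k_ek_{\bar e}. \tag{S1}
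$$

The first follows from stationarity. On $[0,s]$ we have $\Sigma_s=\ln(dP/d\tilde P)$ and

$$
D(P\Vert\tilde P)=D(\tilde P\Vert P)=\theta\sigma. \tag{S2}
$$

Time reversal maps $n(s)$ to $-n(s)$ and $m(s)$ to $m(s)-n(s)$. Consequently,

$$
P[m(s)-n(s)\ge N]=\tilde P[m(s)\ge N]\le q_B\qquad(s\le t). \tag{S3}
$$

We also need the function

$$
\psi_\kappa(w)=\max_{\xi\in\mathbb R}\,(w\xi-2\kappa\cosh\xi),\qquad\kappa>0. \tag{S4}
$$

Its derivative is $\psi_\kappa'(w)=\operatorname{arsinh}(w/2\kappa)$. Since $\psi_\kappa'(w)/w$ decreases with $|w|$, the even function $\psi_\kappa$ is concave in $w^2$. For $j=2\kappa\sinh\phi$ and any real $\lambda$, the tangent-line inequality gives

$$
\psi_\kappa(\lambda j)\le\psi_\kappa(j)+\tfrac12(\lambda^2-1)\,j\phi,\qquad
\psi_\kappa(j)=j\phi-2\kappa\cosh\phi. \tag{S5}
$$

## II. The slowing-down inequality

### Trial ensembles

We work on extended states $z=(x,n)$. A transition $e:x\to y$ takes $z$ to $z'=(y,n+g_e)$. For $K\ge0$, let $\Lambda_K$ be the finite set of states with $-K\le n<N$.

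An admissible trial ensemble on $[0,s]$ has the form

$$
dP_*=Z^{-1}\,\mathbf 1\{z_u\in\Lambda_K\ \text{for all}\ u\le s\}\,\chi(z_s)\,(dP)^{1-\alpha}(d\tilde P)^\alpha, \tag{S6}
$$

where $0\le\alpha\le1$, $\chi\ge0$, and $Z>0$ is the normalization.

Let $G$ be the matrix on $\Lambda_K$ with jump weights $k_e^{(\alpha)}=k_e^{1-\alpha}\tilde k_e^{\alpha}$ and diagonal entries $-r_x$. Put $F_u=(\pi\delta_{n,0})e^{uG}$ and $L_u=e^{(s-u)G}\chi$. Then $P_*$ is a Markov process with density and one-way fluxes

$$
\rho_u(z)=\frac{F_u(z)L_u(z)}{Z},\qquad\Phi_u(e)=\frac{F_u(z)\,k_e^{(\alpha)}L_u(z')}{Z}. \tag{S7}
$$

On each connected component of $\Lambda_K$, either $\rho_u$ vanishes identically or it is positive for $0<u<s$. We discard the components of the first kind. The remaining functions are analytic on $[0,s]$, so their logarithms have at most integrable singularities at the endpoints. All integrals below are therefore finite.

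By Eq. (S1), each edge inside $\Lambda_K$ satisfies

$$
\Phi(e)\Phi(\bar e)=\rho(z)\rho(z')k_ek_{\bar e}=\rho(z)\rho(z')\tilde k_e\tilde k_{\bar e}\equiv\kappa^2 .
$$

We can thus write

$$
\Phi(e)=\kappa e^{\phi},\qquad\rho(z)k_e=\kappa e^{f},\qquad\rho(z)\tilde k_e=\kappa e^{\tilde f},
$$

where $\phi$, $f$, and $\tilde f$ change sign when the edge is reversed. The net current is $j=2\kappa\sinh\phi$.

Below, an unlabelled sum runs over the undirected edges inside $\Lambda_K$, and integrals run over $u\in[0,s]$. Define $\bar r=\sum_z\rho(z)r_x$ and

$$
S(\lambda)=\int\Big[\bar r+\sum\psi_\kappa(\lambda j)\Big]du,\qquad
X_F=\int\sum jf\,du,\qquad X_B=\int\sum j\tilde f\,du. \tag{S8}
$$

We abbreviate $S=S(1)$ and $c_0=\sum_x\rho_0(x,0)\ln[\rho_0(x,0)/\pi_x]\ge0$.

### Step 1: Relative entropies

The relative entropy between Markov path laws is [16]

$$
D(P_*\Vert P)=c_0+\int\sum_{z,e}\Big[\Phi\ln\frac{\Phi}{\rho k_e}-\Phi+\rho k_e\Big]du .
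$$

Transitions that leave $\Lambda_K$ have $\Phi=0$. The terms $\rho k_e$ sum to $\bar r$. On each inner edge, the remaining terms of the two directions add to $j(\phi-f)-2\kappa\cosh\phi=\psi_\kappa(j)-jf$. The same calculation applies to $\tilde P$, whose escape rates are the same. Hence

$$
c_F=c_0+S-X_F,\qquad c_B=c_0+S-X_B. \tag{S9}
$$

### Step 2: Entropy balance

The definition of $\tilde k_e$ gives

$$
f+\tilde f=\ln\frac{\rho(z)}{\pi_x}-\ln\frac{\rho(z')}{\pi_y}.
$$

By the continuity equation, $\sum j(f+\tilde f)=-\frac{d}{du}\sum_z\rho\ln(\rho/\pi)$. Let $\nu$ be the distribution of the final count, whose entropy is $h$. Then $\sum_z\rho_s\ln(\rho_s/\pi)=D(\rho_s\Vert\pi\otimes\nu)-h\ge-h$, and so $X_F+X_B\le c_0+h$. Combining this with Eq. (S9) gives

$$
S+X_F\le c_B+h,\qquad S+X_B\le c_F+h. \tag{S10}
$$

### Step 3: A quadratic majorant

Put $U=\frac12\int\sum j\phi\,du\ge0$ and $V=S-U$. Equation (S5) gives

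$$
S(\lambda)\le U\lambda^2+V. \tag{S11}
$$

For a lower bound, choose $\xi=f$ in Eq. (S4). The sum $\sum2\kappa\cosh f$ counts only the inner transitions, so it is at most $\bar r$. Thus $S(\lambda)\ge\lambda X_F$. Choosing $\xi=\tilde f$ gives $S(\lambda)\ge\lambda X_B$ in the same way.

For either $X\in\{X_F,X_B\}$, it follows that $U\lambda^2-X\lambda+V\ge0$ for all real $\lambda$. Hence $X^2\le4UV$ and $S\ge|X|$, and

$$
(V-U)^2=S^2-4UV\le(S-X)(S+X).
$$

Applying Eqs. (S9) and (S10) to both choices of $X$, we obtain

$$
(V-U)^2\le\min\{c_F(c_B+h),\,c_B(c_F+h)\}=c_Fc_B+h\min(c_F,c_B). \tag{S12}
$$

### Step 4: Stretching time

Let $v(z,\tau)$ be the probability that the forward process started at $z$ stays below $N$ for a time $\tau$. It is positive for $n<N$ and zero otherwise. For $n<N$ it satisfies $v(z,0)=1$ and

$$
\partial_\tau v(z)=\sum_{e\ \text{from}\ x}k_e\,v(z')-r_x\,v(z).
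$$

Define

$$
\Gamma(u)=\sum_z\rho_u(z)\ln v(z,t-u/\theta),\qquad\zeta=\ln\frac{v(z')}{v(z)}.
$$

Then $\Gamma(s)=0$. Transitions leaving $\Lambda_K$ contribute nonnegative terms to $\partial_\tau v$. Dropping them and using Eq. (S4) with $\xi=f+\zeta$, we find

$$
\dot\Gamma\le\sum j\zeta+\frac1\theta\Big[\bar r-\sum2\kappa\cosh(f+\zeta)\Big]
\le\frac1\theta\Big[\bar r+\sum\psi_\kappa(\theta j)\Big]-\sum jf .
$$

Integration gives $-\Gamma(0)\le S(\theta)/\theta-X_F$. By Jensen's inequality,

$$
-a=\ln\sum_x\pi_x\,v\big((x,0),t\big)\ge\Gamma(0)-c_0 .
$$

Together with Eq. (S11), this yields

$$
\begin{aligned}
4\theta a&\le4\theta c_0+4\theta^2U+4V-4\theta X_F\\
&=4\theta c_0+(1+\theta)^2(S-X_F)+(1-\theta)^2(S+X_F)+2(1-\theta^2)(V-U).
\end{aligned}
$$

Now use $4\theta\le(1+\theta)^2$ on the first term and insert Eqs. (S9), (S10), and (S12). The result is Eq. (5). ∎

Replacing the minimum in Eq. (5) by $c_F$ or by $c_B$ and completing the square gives, respectively,

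$$
2\sqrt{\theta a}\le(1+\theta)\sqrt{c_F}+(1-\theta)\sqrt{c_B+h}, \tag{S13}
$$

$$
2\sqrt{\theta(a+h)}\le(1+\theta)\sqrt{c_F+h}+(1-\theta)\sqrt{c_B}. \tag{S14}
$$

The right-hand side of Eq. (5) increases with $c_F$, $c_B$, and $h$. These quantities may therefore be replaced by upper bounds in Eqs. (S13) and (S14).

## III. Entropy bounds

### Bound I

For an event $E$ on $[0,s]$, let $Z_\alpha(E)=\int_E(dP)^{1-\alpha}(d\tilde P)^\alpha$. We bound the total weight from below and then from above.

The total weight obeys the known finite-time parabolic bound [6,7],

$$
Z_\alpha(\text{all})=\langle e^{-\alpha\Sigma_s}\rangle\ge e^{-\alpha(1-\alpha)\theta\sigma}. \tag{S15}
$$

We recall its short proof. On the original network, write $\pi_xk_e=\kappa e^{f}$ and $j=2\kappa\sinh f$, so that $s\sum jf=\theta\sigma/2$. Let $P_\lambda$ be the stationary process with distribution $\pi$, the same $\kappa$, and currents $\lambda j$. The calculation of Step 1, with Eq. (S5), gives

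$$
D(P_\lambda\Vert P)\le\tfrac14(1-\lambda)^2\theta\sigma,\qquad D(P_\lambda\Vert\tilde P)\le\tfrac14(1+\lambda)^2\theta\sigma .
$$

Jensen's inequality gives $-\ln Z_\alpha(\text{all})\le(1-\alpha)D(P_\lambda\Vert P)+\alpha D(P_\lambda\Vert\tilde P)$. Setting $\lambda=1-2\alpha$ proves Eq. (S15).

For the upper bound, cover the trajectories by three events:

$$
E_1=\{m(s)\ge N\},\qquad E_2=\{m(s)-n(s)\ge N\},\qquad E_3=\{m(s)<N,\ n(s)>-N\}.
$$

They form a cover because, outside $E_1\cup E_2$, we have $n(s)>m(s)-N\ge-N$. Hölder's inequality and Eq. (S3) give

$$
Z_\alpha(E_1)\le e^{-\alpha b},\qquad Z_\alpha(E_2)\le e^{-(1-\alpha)b}. \tag{S16}
$$

For $E_3$, take the ensemble (S6) with $\chi=\mathbf 1\{n>-N\}$. Its final count takes at most $2N-1$ values, so $h\le\ln(2N-1)$. Its relative entropies satisfy $(1-\alpha)c_F+\alpha c_B=-\ln Z$. Applying the Cauchy–Schwarz inequality to Eq. (S13) gives

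$$
4\theta a\le\left[\frac{(1+\theta)^2}{1-\alpha}+\frac{(1-\theta)^2}{\alpha}\right]\big[-\ln Z+\alpha\ln(2N-1)\big].
$$

The first bracket equals $4\theta/\gamma$. As $K\to\infty$, $Z$ increases to $Z_\alpha(E_3)$, so

$$
Z_\alpha(E_3)\le(2N-1)^\alpha e^{-\gamma a}. \tag{S17}
$$

Equations (S15)–(S17) prove Eq. (6).

To obtain Eq. (7), put

$$
\omega=\frac{(1-\alpha)a}{b_N}-\alpha\ge0,\qquad\frac1\theta=\big(\sqrt\omega+\sqrt{1+\omega}\big)^2 .
$$

Then $(1-\theta)^2=4\theta\omega$, and hence $\gamma a=\alpha b_N$. For $\alpha\le\frac12$, each of the three terms in Eq. (6) is at most $e^{-\alpha b}$. Therefore

$$
\sigma\ge\frac{b-\alpha^{-1}\ln3}{(1-\alpha)\theta}.
$$

Since $1+\omega=(1-\alpha)(a+b_N)/b_N$, this is Eq. (7). ∎

### Bound II

Condition $\tilde P$ on the event $\{m(t)<N,\ \min_{u\le s}n(u)\ge-K\}$, and let $P_*$ be the resulting law on $[0,s]$. It has the form (S6) with $\alpha=1$, where $\chi(z)$ is the probability that the reversed process stays below $N$ for the remaining time $t-s$. The probability $p_K$ of the conditioning event increases to $p=1-q_B$ as $K\to\infty$.

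On $[0,s]$, write $\tilde P=p_KP_*+(1-p_K)P'$. Since $p_KP_*\le\tilde P$, we have

$$
c_B\le\ln(1/p_K).
$$

Likewise, $D(P'\Vert\tilde P)\le-\ln(1-p_K)$. The mixture identity

$$
p_Kc_F+(1-p_K)D(P'\Vert P)=D(\tilde P\Vert P)+p_Kc_B+(1-p_K)D(P'\Vert\tilde P)
$$

and Eq. (S2) then give

$$
c_F\le\frac{\theta\sigma+H_2(p_K)}{p_K}.
$$

Under $P_*$, the variable $N-n(s)$ is a positive integer. By time reversal, the mean of $[-n(s)]_+$ under $\tilde P$ equals $\langle[n(s)]_+\rangle$, which is at most $\langle m(t)\rangle$. The mean of $N-n(s)$ under $P_*$ is therefore at most $N+\langle m(t)\rangle/p_K$. A positive integer variable with mean $\mu$ has entropy at most $1+\ln\mu$, by comparison with the geometric distribution. Hence

$$
h\le1+\ln\big(N+\langle m(t)\rangle/p_K\big).
$$

Insert these three bounds in Eq. (S14), let $K\to\infty$, and solve for $\theta\sigma$. This gives Eq. (8). Each of the three bounds decreases with $p_K$, so $p$ may be replaced by any smaller positive value.

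To simplify Eq. (8), drop $h_0$ inside the square root. Then use $[x-y]_+^2\ge x^2-2xy$ for $x,y\ge0$, together with $1-2\theta\le(1+\theta)^{-2}\le1$. The result is

$$
\sigma\ge4pa-8p\theta a-4p\sqrt{\frac{a\ln(1/p)}{\theta}}-\frac{h_0+1}{\theta}. \tag{S18}
$$

Since $4p\sqrt{\ln(1/p)}<2$, the choice $\theta=a^{-1/3}$ proves Eq. (9). ∎

## IV. Optimality

### Lower bounds

For statement (i), we have $b\to\infty$ and $b_N/b\to1$. There are two cases.

- If $a\ge b^{3/4}$, take $\alpha=b^{-1/2}$ in Eq. (7). The prefactor tends to one and $\alpha b_N=o(a)$, which gives the claim.
- If $a<b^{3/4}$, then $(\sqrt a+\sqrt{a+b})^2=(1+o(1))b$. The claim follows from $\sigma\ge D_{\rm bin}\ge(1-e^{-a})b-\ln2$.

For statement (ii), $h_0=o(a)$. Divide Eq. (S18) by $a$, let $a\to\infty$ at fixed $\theta$, and then let $\theta\to0$.

### A driven ring

Consider a ring of $M\ge3$ states with forward and backward rates $\kappa e^{\pm\epsilon/2}$ and affinity $\mathcal A=M\epsilon$. Let $Y_u$ be the net number of steps. Then $\Sigma_t=\epsilon Y_t$ and

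$$
\sigma=\sigma_0\,\frac{\sinh(\epsilon/2)}{\epsilon/2},\qquad\sigma_0=\kappa t\epsilon^2 .
$$

At fixed $\mathcal A$ and $\sigma_0$, we have $\sigma\to\sigma_0$ as $M\to\infty$. For $0\le\alpha\le1$,

$$
\ln\langle e^{-\alpha\Sigma_t}\rangle=-4\kappa t\sinh\frac{\alpha\epsilon}2\sinh\frac{(1-\alpha)\epsilon}2\le-\alpha(1-\alpha)\sigma_0 .
$$

The Chernoff bound therefore gives

$$
P[\Sigma_t\le y]\le\exp\left[-\frac{(\sigma_0-y)^2}{4\sigma_0}\right]\qquad(|y|\le\sigma_0). \tag{S19}
$$

Place the counter on one edge, so that $n(u)=\lfloor(x_0+Y_u)/M\rfloor$ with $x_0$ uniform on $\{0,\dots,M-1\}$. Failure implies $\Sigma_t<N\mathcal A$. By Eq. (S19),

$$
1-q_F\le e^{-a}\qquad\text{for}\qquad\sigma_0=\big(\sqrt a+\sqrt{a+N\mathcal A}\big)^2. \tag{S20}
$$

The reversed walk ever reaches height $d\ge1$ with probability $e^{-\epsilon d}$. Averaging over $x_0$ gives

$$
q_B\le\frac1M\sum_{d=1}^Me^{-\epsilon[(N-1)M+d]}\le e^{-(N-1)\mathcal A}\min(1,1/\mathcal A). \tag{S21}
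$$

The same hitting probability gives $\langle\max_uY_u-Y_t\rangle\le1/\epsilon$. Since $\langle Y_t\rangle=\sigma/\epsilon$, it follows that

$$
\langle m(t)\rangle\le1+(\sigma+1)/\mathcal A. \tag{S22}
$$

### Upper bounds

*Statement (i).* Take $\mathcal A=b/(N-1)$ and let $M\to\infty$. Equations (S20) and (S21) give

$$
\sigma_*\le\Big(\sqrt a+\sqrt{a+\tfrac{N}{N-1}\,b}\Big)^2\le\frac{N}{N-1}\big(\sqrt a+\sqrt{a+b}\big)^2 .
$$

*Statement (ii).* Take the ring with $\mathcal A=\sqrt a$ and $M\gg\sqrt a$. By Eqs. (S20)–(S22), it has failure probability at most $e^{-a}$, reverse probability at most $a^{-1/2}$, $\sigma=(4+o(1))a$, and $\langle m(t)\rangle=O(\sqrt a)$.

Add a separate two-state component whose transition $0\to1$ has rate $k$ and increment $N$. Choose the return rate so that state 1 has stationary probability $e^{-a}/2$ within this component, and choose $k$ so that $e^{-kt}\le e^{-a}/2$. This component produces no entropy, has $m(t)\le N$, and fails with probability at most $e^{-a}$.

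Give the two-state component stationary weight $w=e^{-b}-a^{-1/2}$ and the ring weight $1-w$. For large $a$, the combined machine satisfies $1-q_F\le e^{-a}$, $q_B\le e^{-b}$, and $\langle m(t)\rangle\le a$. Its entropy production is $(1+o(1))\,4(1-e^{-b})a$, which proves Eq. (14).

The example can be made irreducible. Join the components by an edge with rates $\delta/\pi_x$ and $\delta/\pi_y$ and zero increment. This preserves $\pi$ and $\sigma$, and the task statistics converge as $\delta\to0$. An arbitrarily small margin in $a$ and $b$ absorbs the change.

*Statement (iii).* On the ring, take $\sigma_0=(\sqrt a+\sqrt b)^2$ and the event $\{\Sigma_t>b-a\}$. Equation (S19) with $y=b-a$ bounds its failure probability by $e^{-a}$. The reversed event is $\{\Sigma_t<a-b\}$, and Eq. (S19) with $y=a-b$ bounds its probability by $e^{-b}$. Letting $M\to\infty$ gives the first claim.

For fixed $b$, use this construction with $b$ replaced by $\sqrt a$. Add an idle state of weight $e^{-b}-e^{-\sqrt a}$, and count its constant trajectory as a success. Both constraints hold, and $\sigma=(1+o(1))(1-e^{-b})a$. ∎

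## V. The three-level engine

The hot reservoir drives $1\leftrightarrow3$ across the gap $\epsilon_H$, and the cold reservoir drives $1\leftrightarrow2$ across the gap $\epsilon_C$. The symmetric work transition $3\to2$ raises the count by one. We have $\mathcal A=\epsilon_C/T_C-\epsilon_H/T_H>0$ and $\sigma=J_{\rm cyc}\mathcal At$. The difference $\Sigma_t-\mathcal An(t)$ depends only on the initial and final states, so its magnitude is bounded by a constant $C$.

**Failure probability.** Let $-I$ be the largest eigenvalue of the symmetric matrix $\mathsf H$ with off-diagonal entries $\sqrt{k_{x\to y}k_{y\to x}}$ and diagonal entries $-r_x$. Then

$$
\langle e^{-\Sigma_t/2}\rangle=\sqrt\pi^{\,\mathsf T}e^{t\mathsf H}\sqrt\pi\le e^{-It}.
$$

Failure implies $\Sigma_t\le N\mathcal A+C$. Markov's inequality therefore gives $a\ge It-(N\mathcal A+C)/2$.

**Reverse probability.** Let $T$ be the first time at which $n=N$. It is finite almost surely under $P$, and the state at time $T$ is 2. The entropy transferred to the reservoirs up to $T$ is

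- $N\mathcal A-\epsilon_C/T_C$ for initial state 1,
- $N\mathcal A$ for initial state 2,
- $(N-1)\mathcal A$ for initial state 3.

Including the system entropy, we obtain

$$
q_B\le q_B^\infty=\tilde P[T<\infty]=\langle e^{-\Sigma_T}\rangle=\pi_2\,e^{-N\mathcal A}\big(1+e^{\epsilon_C/T_C}+e^{\mathcal A}\big). \tag{S23}
$$

Since the rates are bounded, $\langle m(t)\rangle=O(t)$ and $h_0=O(\ln t)$. Equation (9) now gives the inequality in Eq. (15). By contrast, $D_{\rm bin}(q_F\Vert q_B)$ tends to the constant $-\ln q_B^\infty$.

**Values.** The parameters of Ref. [8] are $T_H=2$, $T_C=1$, $\epsilon_H=4$, and $\epsilon_C=3$. The rates are

$$
k_{1\to3}=e^{-1},\quad k_{3\to1}=e,\quad k_{1\to2}=e^{-3/2},\quad k_{2\to1}=e^{3/2},\quad k_{2\to3}=k_{3\to2}=1,
$$

so $\mathcal A=1$. The spanning-tree weights of the three states are $19.382$, $1.1975$, and $2.2397$, with sum $22.820$. Hence

$$
\pi_2\approx0.05248,\qquad J_{\rm cyc}\approx\frac{2\sinh(1/2)}{22.820}\approx0.04567,\qquad q_B^\infty\approx1.249\,e^{-N}.
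$$

All off-diagonal entries of $\mathsf H$ equal one, so $I$ is the smallest root of

$$
\sum_{x=1}^3\frac1{r_x+1-I}=1,\qquad(r_1,r_2,r_3)\approx(0.59101,\ 5.48169,\ 3.71828).
$$

This gives $I\approx0.01124$ and $4I/(J_{\rm cyc}\mathcal A)\approx0.984$. Finally, $T_C\sigma/\langle Q_H\rangle=1/4$, so Eq. (11) reads $\eta\le\frac12-\frac14\,\mathcal B/\sigma$. The table in the main text follows.
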